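\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\O{\mathcal{O}}
\def\U{\mathcal{U}}
\def\lt{\otimes^{\mathbb L}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gl}{gl.dim}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
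\newtheorem{Ex}[Thm]{Example}
\newtheorem{Conj}[Thm]{Conjecture}

\title{On silting mutations of higher hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tomonaga determined when a silting mutation keeps the global dimension at most $d$, and conjectured that this bound alone forces $d$-representation infiniteness to be preserved. We prove this, for every $d$, for all mutations at an indecomposable summand, and more generally under a $\tau$-tilting finiteness condition on the mutated vertices.

Without that condition the conjecture is false for every $d\geq5$: a single $d$-silting mutation can fail to be tilting, and it can be a tilting module whose endomorphism algebra is not $d$-representation infinite. For $d\geq2$, we also determine which mutations preserve $d$-representation finiteness.
\end{abstract}
\maketitle
\tableofcontents

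\section*{Introduction}

Higher hereditary algebras \cite{HIO} are hard to construct, so it is useful to know which operations preserve them. One candidate is silting mutation \cite{AI}. It can only succeed if the mutated object is $d$-silting in the sense of \cite{HI}, that is, if its derived endomorphism algebra still has global dimension at most $d$.

Let $A=P\oplus Q$ be a finite dimensional algebra with $\gl A\leq d$ and $\add P\cap\add Q=0$. The main theorem of Tomonaga \cite[4.1]{Tom} says that $\mu_P^-(A)$ is $d$-silting if and only if
\begin{equation}\tag{$*$}\label{star}
\Ext^d_A(\tp P,Q)=0.
\end{equation}
To preserve $d$-representation infiniteness, \cite[6.4]{Tom} needs the stronger hypothesis $\pd_A\tp P<d$. Higher APR tilts had been treated earlier by Mizuno and Yamaura \cite{MY}. The following conjecture predicts that no extra hypothesis is needed.

\begin{Conj}\cite[6.5]{Tom}\label{conj}
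Every $d$-silting object over a $d$-representation infinite algebra is tilting, with a $d$-representation infinite endomorphism algebra.
\end{Conj}

Our first result removes the extra hypothesis for all irreducible mutations. Write $A/(Q)$ for the quotient of $A$ by the idempotent corresponding to $Q$.

\begin{Thm}[Corollary \ref{irred}]\label{introA}
Let $A$ be $d$-representation infinite. Assume that $P$ is indecomposable or, more generally, that $A/(Q)$ is $\tau$-tilting finite. Then $\mu_P^-(A)$ is tilting with a $d$-representation infinite endomorphism algebra if and only if \eqref{star} holds.
\end{Thm}

Our main result shows that the assumption on $P$ cannot be dropped. Each of the two assertions of Conjecture \ref{conj} fails after one mutation.

\begin{Thm}[Theorem \ref{counter}]\label{introB}
Let $k=\mathbb C$ and $d\geq5$. For each of the following properties, there is a $d$-representation infinite algebra $A$ and a $d$-silting mutation $T=\mu_P^-(A)$ having that property.
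\begin{enumerate}
\item $T$ is not tilting.
\item $T$ is a tilting module of projective dimension one with $\gl\End_A(T)\leq d$, but $\End_A(T)$ is not $d$-representation infinite.
\end{enumerate}
\end{Thm}

The conjecture holds for $d=1$. We do not decide it for $d=2,3,4$.

The construction uses a blow-up of a quantum projective plane, in the spirit of \cite{VdB}, at a point which the Serre functor moves along an infinite orbit. A module supported on the exceptional curve can then be orthogonal to all forward translates of a line without being orthogonal to the backward ones. We use this to place a torsion submodule in a preprojective algebra without creating negative cohomology. The mutation then shifts it to degree $-1$. The use of a parameter of infinite order to obtain one-sided vanishing is familiar from \cite{JS}. By contrast, Iyama showed that all silting complexes over a symmetric order are tilting \cite[Proposition A.2]{KM}.

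In the representation finite case, \cite[6.10]{Tom} gives a sufficient condition for homogeneous algebras. We remove homogeneity and prove the converse.

\begin{Thm}[Theorem \ref{RF}]
Let $A$ be $d$-representation finite with $d\geq2$. Then $\mu_P^-(A)$ is tilting with a $d$-representation finite endomorphism algebra if and only if \eqref{star} holds and $\add\{\nu_d^iQ\mid i\in\mathbb Z\}$ is invariant under $[d]$.
\end{Thm}

\subsection*{Conventions}
We work over a field $k$, and write $D=\Hom_k(-,k)$ and $\otimes=\otimes_k$. In Sections 1 and 2, modules are right modules. We say that a complex \emph{is a module} if its cohomology is concentrated in degree $0$.

\section{Preliminaries on $d$-silting objects}

Let $A$ be a finite dimensional algebra with $\gl A\leq d$, where $d\geq1$. Let $\nu$ be the Serre functor of $\per A$ and put $\nu_d=\nu[-d]$. This functor preserves $\D^{\geq0}(A)$. If $P\to Q'$ is a left $(\add Q)$-approximation, then $\mu_P^-(A)=Q\oplus\Cone(P\to Q')$ is a silting object \cite[2.31]{AI}.

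A silting object $T$ is \emph{$d$-silting} if $T\geq\nu_d^{-1}T$, that is, $\Hom(T,\nu_d^{-1}T[>0])=0$. Since $\geq$ is a partial order \cite[2.11]{AI}, we then have $T\geq\nu_d^{-i}T$ for all $i\geq0$. The algebra $A$ is \emph{$d$-representation infinite} if $\nu_d^{-i}A$ is a module for all $i\geq0$. Derived equivalences commute with Serre functors, so we obtain the following.

\begin{Lem}\label{test}
A $d$-silting object $T$ is tilting with a $d$-representation infinite endomorphism algebra if and only if $\Hom(T,\nu_d^{-i}T[<0])=0$ for all $i\geq0$.
\end{Lem}

\section{Mutations preserving higher hereditary algebras}

\subsection{The representation infinite case}

Our argument applies to all two-term silting objects.

\begin{Thm}\label{dcc}
Let $A$ be $d$-representation infinite and let $T\in\add A*\add A[1]$ be $d$-silting. Assume that the torsion-free classes contained in
\[\F:=\{F\in\md A\mid\Hom(T,F)=0\}\]
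satisfy the descending chain condition. Then $T$ is a tilting module and $\End_A(T)$ is $d$-representation infinite.
\end{Thm}
\begin{proof}
Put $\tau_d=H^0\nu_d$ on $\md A$, so that $\tau_d^s=H^0\nu_d^s$ for $s\geq0$. For $F\in\F$ we have
\[\Hom(T,\tau_dF)\cong\Hom(T,\nu_dF)\cong\Hom(\nu_d^{-1}T,F)=0,\]
because $\nu_d^{-1}T\in\add T*\cdots*\add T[l]$ for some $l$. Thus $\tau_d\F\subseteq\F$. Let $\F_s$ be the smallest torsion-free class containing $\tau_d^s\F$. These classes form a descending chain in $\F$, so there is $t$ with $\F_s=\F_t$ for all $s\geq t$.

Put $I_i=\nu_d^iDA$. For $i\geq0$ this is a module, since $H^jI_i\cong DH^{-j}(\nu_d^{-i}A)$. For $i<0$ it equals $\nu_d^{-i-1}A[d]$, which has no nonzero morphism to a module. For every module $F$ we have
\begin{equation}\label{shift}
\Hom(I_n,\tau_d^sF)\cong\Hom(I_n,\nu_d^sF)\cong\Hom(I_{n-s},F)\qquad(n,s\geq0).
\end{equation}
Taking $s>\max\{n,t\}$ gives $\Hom(I_n,\F_t)=\Hom(I_n,\F_s)=0$ for all $n\geq0$. Now \eqref{shift} with $s=t$ and $n=i+t$ gives $\Hom(I_i,\F)=0$ for all $i\geq0$.

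The object $\nu T[-1]$ lies in $\D^{\geq0}(A)$. Its cohomology $F_0$ in degree $0$ belongs to $\F$, since $\Hom(T,\nu T[-1])\cong D\Hom(T,T[1])=0$. Hence, for $i\geq0$,
\[H^{-1}(\nu_d^{-i}T)\cong\Hom(\nu_d^iA,T[-1])\cong\Hom(I_i,\nu T[-1])\cong\Hom(I_i,F_0)=0.\]
As $\nu_d^{-i}T$ is the cone of a map of modules, it is a module. Lemma \ref{test} applies.
\end{proof}

\begin{Cor}\label{irred}
Theorem \ref{introA} holds. In particular, Conjecture \ref{conj} holds for all objects reached from $A$ by irreducible left or right mutations through $d$-silting objects.
\end{Cor}
\begin{proof}
Condition \eqref{star} is necessary by \cite[4.1]{Tom}. If it holds, then $T=\mu_P^-(A)$ is $d$-silting and $\F=\md A/(Q)$. A $\tau$-tilting finite algebra has only finitely many torsion-free classes \cite[3.8]{DIJ}, and a local algebra has two. So Theorem \ref{dcc} applies. Right mutations over $A$ correspond to left mutations over $A^{\rm op}$, and the last assertion follows by induction.
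\end{proof}

\begin{Ex}
Consider the $2$-representation infinite algebra $B_0$ of \cite[6.6]{Tom}. Its vertex $\O(2)$ has one incoming and one outgoing arrow. The only relation starting or ending there is the $2$-cycle formed by these arrows. The simple module $S$ at this vertex therefore satisfies \eqref{star}, although $\pd S=2$. So Corollary \ref{irred} applies to this mutation, while \cite[6.4]{Tom} does not.
\end{Ex}

\subsection{The representation finite case}

Put $\U(Y)=\add\{\nu_d^iY\mid i\in\mathbb Z\}$. By \cite[3.1]{IO}, an algebra $A$ with $\gl A\leq d$ is $d$-representation finite if and only if $\U(A)[d]=\U(A)$. In this case $A$ is $\nu_d$-finite and $\U(A)$ is $d$-cluster tilting in $\per A$.

\begin{Thm}\label{RF}
Let $A$ be $d$-representation finite with $d\geq2$. Then $T=\mu_P^-(A)$ is tilting with a $d$-representation finite endomorphism algebra if and only if \eqref{star} holds and $\U(Q)[d]=\U(Q)$.
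\end{Thm}
\begin{proof}
Both conditions imply that $T$ is $d$-silting, so assume this. By \cite[Subsection 5.2]{Tom},
\[\U(T)=\bigl(\U(Q)*\U(A)[1]\bigr)\cap{}^\perp\U(Q)[1].\]
An indecomposable summand $Y\notin\add Q$ of $T$ has $\Hom(Y,P[1])\neq0$. Since $d\geq2$, it follows that $\U(Q)=\U(T)\cap\U(A)$. Therefore $\U(T)$ is invariant under $[d]$ if and only if $\U(Q)$ is.

It remains to show that this invariance makes $T$ tilting. For an indecomposable $Y\in\add T$, write $Y[d]\cong\nu_d^{-l}Y'$ with $Y'\in\add T$. Then $\Hom(T,\nu_d^lT[d])\neq0$, so $l\geq1$. As $\nu Y\cong\nu_d^{1-l}Y'$, we get $\Hom(T,\nu T[>0])=0$. By Serre duality, $T$ is tilting.
\end{proof}

\section{Triangular matrix algebras}

From now on $k$ is algebraically closed. Algebras are non-negatively graded and locally finite. Modules are graded, locally finite and bounded below, and we usually omit shifts of this grading.

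We use two consequences of the existence of minimal projective resolutions. First, a right bounded complex $Y$ is a projective module if $Y\lt S$ is a module for every simple $S$, and it is zero if all these vanish. Second, a $C$-$J$-bimodule $V$ is perfect if $S\lt_CV$ is perfect over $J$ for every simple $S$.

\subsection{Inverse dualizing complexes}

An algebra $\Lambda$ is \emph{smooth} if it is perfect as a bimodule. Given an integer $n$, which will be clear from the context, we put
\[\theta_\Lambda=\RHom_{\Lambda^e}(\Lambda,\Lambda^e)[n]\]
and write $\theta_\Lambda^j$ for its derived tensor powers.

\begin{Def}
\begin{enumerate}
\item A smooth algebra $C$ is \emph{$n$-flat} if $\theta_C$ is a module which is projective on the right.
\item A $C$-$J$-bimodule $V$ has \emph{level $c$} if, for every simple right $C$-module $S$, the complex $S\lt_CV$ is perfect over $J$ and $\RHom_J(S\lt_CV,J)[c]$ is a module. These left $J$-modules are the \emph{fibres} of $V$.
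\end{enumerate}
\end{Def}

Matrix algebras over a skew polynomial ring in $n$ variables are $n$-flat. A free algebra $F$ on $r\geq1$ generators is $1$-flat, as $\theta_F\lt_Fk$ is the cone of an injection $F\to F^r$. The tensor product of an $m$-flat and an $n$-flat algebra is $(m+n)$-flat.

Let $C$ be $n$-flat, let $J$ be smooth, and let $V$ be a $C$-$J$-bimodule of level $n-1$. Put
\[\Lambda=\begin{pmatrix}C&V\\0&J\end{pmatrix},\qquad U=\RHom_{C^{\rm op}\otimes J}(V,C\otimes J)[n-1].\]
The complexes $U\lt_CS$ with $S$ simple are the fibres of $V$. Hence $U$ is a $J$-$C$-bimodule which is projective over $C$. For every left $C$-module $N$, the module $U\otimes_CN$ has a descending filtration, finite in each degree, whose factors are fibres. We say that it is \emph{filtered} by fibres. We write a left $\Lambda$-module as a pair $(N,L)$ of its components over $C$ and $J$.

\begin{Prop}\label{glue}
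The algebra $\Lambda$ is smooth. Form $\theta_J$ and $\theta_\Lambda$ with the same $n$.
\begin{enumerate}
\item If $J$ is $n$-flat and $V$ is projective over $J$, then $\Lambda$ is $n$-flat.
\item Assume that $\theta_J^j\lt_JL$ and $V\lt_J\theta_J^j\lt_JL$ are modules for all $j\geq0$, whenever $L$ is $J$ or a fibre of $V$. Then $\theta_\Lambda^j=(N_j,L_j)$ is a module for all $j\geq0$, and there are exact sequences of bimodules
\begin{equation}\label{seq}
\begin{gathered}
0\to U\otimes_CN_j\to L_{j+1}\to\theta_J\otimes_JL_j\to0,\\
0\to V\otimes_JL_{j+1}\to N_{j+1}\to\theta_C\otimes_CN_j\to0.
\end{gathered}
\end{equation}
The kernel of the resulting surjection $L_j\to\theta_J^j$ is filtered, as a left module, by modules $\theta_J^i\otimes_JL$ with $L$ a fibre.
\end{enumerate}
\end{Prop}
\begin{proof}
With $B=C\times J$, there is a triangle of bimodules
\[\Lambda\lt_BV\lt_B\Lambda\to\Lambda\lt_B\Lambda\to\Lambda\dashrightarrow.\]
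Thus $\Lambda$ is smooth. Dualizing gives a triangle
\[\Lambda\lt_BU\lt_B\Lambda\to\theta_\Lambda\to\Lambda\lt_B(\theta_C\oplus\theta_J)\lt_B\Lambda\dashrightarrow.\]
Tensor it with $(N,L)$, and write $(N',L')=\theta_\Lambda\lt_\Lambda(N,L)$. Take the $J$-component, and separately apply $C\lt_\Lambda-$, which sends $(N',L')$ to $\Cone(V\lt_JL'\to N')$. This gives natural triangles
\[U\lt_CN\to L'\to\theta_J\lt_JL\dashrightarrow,\qquad V\lt_JL'\to N'\to\theta_C\lt_CN\dashrightarrow.\]
In case (1), they show that $\theta_\Lambda\lt_\Lambda-$ sends modules to modules, as required.

For (2), consider the class of left $J$-modules $L$ satisfying the assumption. It is closed under extensions and under $\theta_J\otimes_J-$. Each functor $\theta_J^j\lt_J-$ and $V\lt_J\theta_J^j\lt_J-$ lowers degrees by a bounded amount, so the class contains all modules filtered by fibres. Hence, if $(N,L)$ is a module with $L$ in this class, the same is true of $(N',L')$. Starting from $\Lambda=(C\oplus V,J)$, we obtain all the assertions.
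\end{proof}

\subsection{Passing to finite dimensional algebras}

Let $\Lambda$ be any smooth algebra such that, with $n=d$, all $\theta_\Lambda^j$ are modules. Put $\Pi=\bigoplus_{j\geq0}\theta_\Lambda^j$. Choose $b\geq0$ such that $\theta_\Lambda$ lives in degrees $\geq-b$, and fix $\ell>b$. We give an element of degree $i$ in $\theta_\Lambda^j$ the \emph{total degree} $i+\ell j$. This makes $\Pi$ non-negatively graded and locally finite.

\begin{Prop}\label{transfer}
Let $e\in\Lambda_0$ be an idempotent which is central modulo the radical. Let $\alpha,\beta\in e\Lambda_0(1-e)$ satisfy
\begin{equation}\label{gen}
e\Pi(1-e)=\alpha\Pi(1-e)+\beta\Pi(1-e).
\end{equation}
Put $I=\{\xi\in\Pi e\mid\xi\alpha=\xi\beta=0\}$, graded by total degree. Then there are a $d$-representation infinite algebra $A$ and a $d$-silting mutation $T=\mu_P^-(A)$ with the following properties.
\begin{enumerate}
\item If $(1-e)I\neq0$, then $\Hom(T,\nu_d^{-i}T[-1])\neq0$ for some $i\geq0$.
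\item If $(1-e)I_{<\ell}\neq0$, then $T$ is not tilting.
\item If $I_{<\ell}=0$, then $T$ is a tilting module of projective dimension at most one.
\end{enumerate}
\end{Prop}
\begin{proof}
The algebra $\Pi$ is the $(d+1)$-Calabi--Yau completion of $\Lambda$. Keller's theorem \cite[4.8]{Kel}, with the gradings taken into account, gives $\RHom_{\Pi^e}(\Pi,\Pi^e)[d+1]\cong\Pi(\ell)$.

We pass to the quasi-Veronese algebra, as in \cite{MM}. For a graded $\Pi$-bimodule $Y$, put $Y^{[\ell]}_i=(Y_{\ell i+p-p'})_{0\leq p,p'<\ell}$, and let $\Gamma=\Pi^{[\ell]}$. The functor $(-)^{[\ell]}$ to graded $\Gamma$-bimodules is exact. It preserves finitely generated projective bimodules, commutes with their bimodule duals, and sends $\Pi(\ell)$ to $\Gamma(1)$. So $\Gamma$ is a non-negatively graded bimodule $(d+1)$-Calabi--Yau algebra of Gorenstein parameter $1$, with $\Gamma_0$ finite dimensional. By \cite[3.3]{AIR}, $\Gamma_0$ is then $d$-representation infinite with preprojective algebra $\Gamma$.

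Put $A=\Gamma_0^{\rm op}$. Right $A$-modules are left $\Gamma_0$-modules, and $\nu_d^{-i}=\Gamma_i\lt_{\Gamma_0}-$ for $i\geq0$. Regard $e,\alpha,\beta$ as diagonal matrices in $\Gamma_0$, and put $P=\Gamma_0e$ and $Q=\Gamma_0(1-e)$. Let $\rho\colon P\to Q^2$ be right multiplication by $(\alpha,\beta)$.

By \eqref{gen}, every map $P\to\Gamma_i(1-e)$ factors through $\rho$. The case $i=0$ shows that $T=Q\oplus\Cone\rho$ is the mutation $\mu_P^-(A)$. We have
\[\nu_d^{-i}T=\Gamma_i(1-e)\oplus\Cone\bigl(\Gamma_ie\xrightarrow{(\alpha,\beta)}(\Gamma_i(1-e))^2\bigr),\]
so the case $i=1$ shows that $T$ is $d$-silting. Finally, $H^{-1}(\nu_d^{-i}T)$ consists of the matrices in $\Gamma_i$ with entries in $I$, and $\Hom(Q,\nu_d^{-i}T[-1])$ consists of those with entries in $(1-e)I$. This proves (1)--(3).
\end{proof}

\section{Mutations not preserving representation infiniteness}

Fix $q\in k$ which is transcendental over the prime field $k_0$.

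\subsection{A quantum blow-up}

Let $\Omega=k\langle u,v\rangle/(vu-quv)$ and $h=u-v$. Let $Z$ be the algebra with vertices $0,*,1,2$, arrows
\[\epsilon\colon0\to*,\qquad\bar h,\bar w\colon*\to1,\qquad v_0\colon0\to1,\qquad h,v,w\colon1\to2,\]
and relations
\[w\bar h=h\bar w,\qquad wv_0=v\bar w\epsilon,\qquad v\bar h\epsilon=(qh+(q-1)v)v_0.\]
Left $Z$-modules are representations of this quiver. Put $u_0=\bar h\epsilon+v_0$ and $w_0=\bar w\epsilon$. We give $\epsilon,\bar w,w$ degree $0$ and the other arrows degree $1$. There is a graded homomorphism
\[Z\to\hat Z:=M_4(\Omega),\qquad\epsilon,\bar w,w\mapsto1,\quad\bar h,h\mapsto h,\quad v_0,v\mapsto v,\]
where each entry is placed in the position of its arrow. We write $\theta=\theta_Z$, with $n=2$. Thus $\theta\lt_Z-$ is $\nu_2^{-1}$, and we abbreviate $\theta^j\lt_ZL$ to $\theta^jL$.

\begin{Lem}\label{ZRI}
For $j\geq0$, the complex $\theta^j$ is a module and $w_0\colon e_0\theta^j\to e_1\theta^j$ is injective.
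\end{Lem}
\begin{proof}
The relations define a smooth algebra which is free of finite rank over the local ring $k_0[q]_{(q-1)}$. Over this ring $\theta^j$ is a perfect complex, compatible with base change. By semicontinuity it suffices to treat $q=1$.

Blow up $\mathbb P^2$ at the point $h=w=0$, with line class $H$ and exceptional curve $E$. The bundle $\mathcal T=\O\oplus\O(H)\oplus\O(2H-E)\oplus\O(2H)$ generates the derived category, since it generates $\O_E$ and the pullback of Beilinson's collection. For $j\geq0$, the bundle $\mathcal T^\vee\otimes\mathcal T\otimes\omega^{-j}$ is a sum of line bundles $\O(aH-bE)$. In each of them, either $b\in\{-1,0\}$ and $a\geq-2$, or $b\geq1$ and $a\geq b-1$. Pushing forward to $\mathbb P^2$ shows that they have no higher cohomology. So $\mathcal T$ is tilting, and $\End(\mathcal T)^{\rm op}$ is our algebra at $q=1$. Thus $\theta^j=\Hom(\mathcal T,\mathcal T\otimes\omega^{-j})$. The element $w_0$ acts by composition with a nonzero map of line bundles, so it acts injectively.
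\end{proof}

The corner $B=(1-e_*)Z(1-e_*)$ is the Beilinson algebra of $\Omega[w]$, where $w$ is central and $u,v,w$ are all given degree one. For a finitely generated graded left $\Omega[w]$-module $N$, let $\mathbb R\Gamma(N)$ be its complex of derived twisted global sections. Taking its components of degrees $0,1,2$ gives an equivalence $\D^b(\qgr\Omega[w])\simeq\D^b(B\text{-}\md)$; see \cite{MM}. Under this equivalence, $\nu_2^{-1}$ is the shift $(3)$ followed by a twist by the Nakayama automorphism or its inverse. That automorphism is $(u,v,w)\mapsto(q^{\mp1}u,q^{\pm1}v,w)$.

Inserting $\epsilon={\rm id}$ is the exact functor $Z(1-e_*)\otimes_B-$. It is fully faithful on derived categories, and its image consists of the complexes on which $\epsilon$ is a quasi-isomorphism. Let $[N]$ be the resulting complex of $Z$-modules. We use
\[o=[k[w]],\qquad N(a,m,c)=\bigl(\Omega[w]/\Omega[w](u-q^av-cw)\bigr)(m)\quad(a,m\in\mathbb Z,\ c\in k).\]
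For $N=k[w]$, and for $N=N(a,m,c)$ with $m\geq0$, the complex $[N]$ is the module $(N_0,N_0,N_1,N_2)$. In statements about these objects we may forget the grading of $Z$.

\begin{Lem}\label{move}
We have $\theta o\cong o$. There is a sign $\delta=\pm1$ such that
\[\theta[N(a,m,c)]\cong[N(a+2\delta,m+3,q^\delta c)]\qquad\text{whenever }a\leq m.\]
\end{Lem}
\begin{proof}
These formulas hold over $B$. By Serre duality in the image of $\D^b(B\text{-}\md)$, they hold over $Z$ as soon as $\theta[N]$ belongs to that image.

Let $S_*$ be the simple left module at $*$. The right module $DS_*$ is the cone of $\epsilon\colon e_0Z\to e_*Z$. So the cone of $\epsilon$ on $\theta[N]$ is $\RHom_Z(S_*,[N])[2]$. The resolution $0\to Ze_2\to(Ze_1)^2\to Ze_*\to S_*\to0$ identifies it with the total complex of
\[\mathbb R\Gamma(N)_0\xrightarrow{(h,w)}\mathbb R\Gamma(N)_1^2\xrightarrow{(w,-h)}\mathbb R\Gamma(N)_2.\]
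As $w$ is injective on $N$, this is the cone of $h\colon\mathbb R\Gamma(N/wN)_1\to\mathbb R\Gamma(N/wN)_2$. For $N=k[w]$ both terms vanish. For $N=N(a,m,c)$ we have
\begin{equation}\label{action}
\mathbb R\Gamma(N/wN)=k[v^{\pm1}](m),\qquad u\cdot v^i=q^{a-i}v^{i+1}.
\end{equation}
So $h$ acts by the scalar $q^{a-m-1}-1$, which is nonzero.
\end{proof}

Fix $\kappa\in\{0,5\}$. The two values will give the two parts of Theorem \ref{introB}. By Lemma \ref{move}, the set of modules
\[\LL=\{o\}\cup\{[N(a,m,0)]\mid m\geq0,\ a\leq m-\kappa\}\]
is closed under $\theta$. Put $g=u-q^{-\kappa}v$ and $g_0=u_0-q^{-\kappa}v_0$. Define a $k[s]$-$Z$-bimodule $X$ by
\[0\to k[s]\otimes e_0Z\xrightarrow{g_0-sw_0}k[s]\otimes e_1Z\to X\to0.\]
Let $\hat X=e_1\hat Z$, with $s$ acting on the left by $g$. The map $Z\to\hat Z$ induces a bimodule map $\phi\colon X\to\hat X$. Put $K=\Cone\phi$.

\begin{Prop}\label{seed}
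\begin{enumerate}
\item $X$ and $\hat X$ have level $1$, over $Z$ and $\hat Z$ respectively, and the fibre of $X$ lies in $\LL$.
\item For $L\in\LL$, the complex $\hat Z\lt_ZL$ is a module and $K\lt_ZL=0$.
\item For $j\geq0$, the complex $\hat Z\lt_Z\theta^j$ is a module and $K\lt_Z\theta^j$ has cohomology only in degrees $-1$ and $0$.
\item If $\kappa=0$, then $H^{-1}K\neq0$. If $\kappa=5$, then $H^{-1}K=0$, but $H^{-1}(K\lt_Z\theta^j)\neq0$ for some $j>0$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The fibres are the cones of the injections $g_0\colon Ze_1\to Ze_0$ and $g\colon\hat Ze_1\to\hat Ze_1$. The first is $[N(-\kappa,0,0)]$.

(2) The functor $N\mapsto N/(w-1)N$ is exact on $\qgr\Omega[w]$. Comparing it with $e_1\hat Z\lt_Z[-]$ on the tilting bundle gives $e_1\hat Z\lt_Z[N]\cong N/(w-1)N$. This proves the first assertion.

Let $N=N(a,m,0)$. Then $N/(w-1)N=k[v]$, with $u$ acting as in \eqref{action}. The component $N_i$ is the space of polynomials of degree at most $m+i$, and $w$ is the inclusion. Now $X\lt_Z[N]$ is the cone of
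\[g-sw\colon k[s]\otimes N_0\to k[s]\otimes N_1.\]
This map is injective, and its cokernel has the basis $1,v,\dots,v^m$ and $s^iv^{m+1}$ $(i\geq0)$. We have $g\cdot v^i=(q^{a-i}-q^{-\kappa})v^{i+1}$, and the coefficient is nonzero for $i>m$. So $\phi$ sends this basis to a basis of $k[v]$. For $L=o$, the map $\phi\lt_ZL$ is the identity of $k$.

(3) The simple right $\hat Z$-module is $Do$, and $D(Do\lt_Z\theta^j)\cong\RHom_Z(\theta^j,o)\cong o$ by Lemma \ref{move}. So $\hat Z\lt_Z\theta^j$ is a module. By Lemma \ref{ZRI}, $g_0-sw_0$ is injective on $k[s]\otimes e_0\theta^j$. So $X\lt_Z\theta^j$ is a module too.

(4) The components of $X$ at the vertices $2,1,*,0$ are free over $k[s]$, with bases $\emptyset$, $\{e_1\}$, $\{\bar h,\bar w\}$ and $\{v_0,w_0\}$. If $\kappa=0$, then $\phi$ kills $\bar h-s\bar w$. Let $\kappa=5$. Since $\Omega$ is a graded domain, $1$ and $v$ are left linearly independent over $k[g]$. As $h=g+(q^{-5}-1)v$, the map $\phi$ is injective.

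For the last assertion, put $Y=Ze_0/Z\epsilon$. It has projective dimension one, and $\RHom_Z(Y,o)=0$. Its restriction to $B$ corresponds to the point module $p=\Omega[w]/(\Omega[w]h+\Omega[w]w)$.

Each application of Lemma \ref{move} lowers $a-m$ by $3-2\delta\in\{1,5\}$. Put $j=5/(3-2\delta)$. For every $c\in k$ we then have $[N(-5,0,c)]\cong\theta^j[N']$, where $N'=N(-3j,-3j,q^{-j\delta}c)$. By \eqref{action}, $N'/wN'\cong p$ in $\qgr\Omega[w]$. Hence
\[\Hom([N(-5,0,c)],\theta^jY)\cong\Hom([N'],Y)\cong\Hom_{\qgr}(N',p)\neq0.\]
The specialization at $s=c$ of the perfect $k[s]$-complex $X\lt_Z\theta^jY$ is $\RHom_Z([N(-5,0,c)],\theta^jY)[1]$. As $c$ is arbitrary, $H^{-1}(X\lt_Z\theta^jY)\neq0$. On the other hand $\hat Z\lt_Z\theta^jY=0$, since $\RHom_Z(\theta^jY,o)=0$. Thus $H^{-2}(K\lt_Z\theta^j\lt_ZY)\neq0$. Since $\pd Y=1$, the complex $K\lt_Z\theta^j$ is not a module, and (3) finishes the proof.
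\end{proof}

\subsection{A bimodule with torsion}

All variables introduced from now on have degree one. Let $R$ be a polynomial ring. A \emph{system of level $c$ over $R$} consists of:
\begin{itemize}
\item a $c$-flat algebra $C$;
\item a $C$-$(Z\otimes R)$-bimodule $W$ of level $c$;
\item a $C$-$(\hat Z\otimes R)$-bimodule $\hat W$ of level $c$, projective on the right;
\item a bimodule map $W\to\hat W$ whose cone, in the derived category of right $(Z\otimes R)$-modules, is $K\otimes\Psi$ for some $R$-module $\Psi$.
\end{itemize}

\begin{Prop}\label{system}
There is a system of level $3$ over $R=k[x,y,z]$ such that $R/(x,y)$ is a direct summand of $\Psi$. Moreover, every fibre of $W$ is a finite direct sum of modules $L\otimes N\otimes k[y]$, with $L\in\LL$ and $N$ a $k[x,z]$-module.
\end{Prop}
\begin{proof}
Suppose we have a system of level $c$ over a ring $R$ in $c-1$ variables. Let $R'$ be another polynomial ring with two chosen variables $\eta,\zeta$, possibly equal. We construct a system of level $c+1$ over $R\otimes R'$.

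Let $F=k\langle s,t\rangle$, in new variables. Consider the $F$-$R'$-bimodules
\[\Phi=F\otimes R',\qquad\Phi'=\Phi/\Phi(s-\eta),\qquad\Psi'=\Phi/(\Phi(s-\eta)+\Phi t\zeta).\]
The words not ending in $s$ form an $R'$-basis of $\Phi'$. Hence $1\mapsto t\zeta$ gives an injection $\Phi\to\Phi'$, and its cokernel $\Psi'$ has $R'/(\zeta)$ as a direct summand over $R'$. The complex $k\lt_F\Psi'$ is $(-\eta,0)\colon R'^2\to R'$. So $\Psi'$ has level $1$, with fibre $R'/(\eta)\oplus R'$.

The algebras $F\otimes C$ and $\hat J=\hat Z\otimes R$ are $(c+1)$-flat. The bimodule $F\otimes\hat W$ has level $c$ and is projective on the right. By Proposition \ref{glue}(1), the algebra
\[C^+=\begin{pmatrix}F\otimes C&F\otimes\hat W\\0&\hat J\end{pmatrix}\]
is $(c+1)$-flat. Let $W^\circ$ be the pushout of $\Phi'\otimes W\leftarrow\Phi\otimes W\to\Phi\otimes\hat W$, and put
\[W^+=\begin{pmatrix}W^\circ\\\hat J\otimes R'\end{pmatrix},\qquad\hat W^+=\begin{pmatrix}\Phi'\otimes\hat W\\\hat J\otimes R'\end{pmatrix}.\]
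The upper right corner of $C^+$ acts through the canonical maps out of $(F\otimes\hat W)\otimes_{\hat J}(\hat J\otimes R')=\Phi\otimes\hat W$. The bimodule $\hat W^+$ is projective over $\hat J\otimes R'$.

Let $C_2$ be the second column of $C^+$. There are exact sequences
\begin{gather*}
0\to C_2\otimes R'\to W^+\to\binom{\Psi'\otimes W}{0}\to0,\\
0\to C_2\otimes R'\to\hat W^+\to\binom{\Psi'\otimes\hat W}{0}\to0.
\end{gather*}
The natural map $W^+\to\hat W^+$ is the identity on the left terms, so its cone is $K\otimes\Psi\otimes\Psi'$.

As left $C^+$-modules, the left terms are induced from $\hat J$ and the right terms from $F\otimes C$. For a simple right $C$-module $S$, we therefore have
\[S\lt_{C^+}W^+=(k\lt_F\Psi')\otimes(S\lt_CW),\]
and similarly for $\hat W^+$. For the simple right $\hat J$-module $S=Do\otimes k$, both $S\lt_{C^+}W^+$ and $S\lt_{C^+}\hat W^+$ equal $S\otimes R'$. The complex $\RHom_{\hat J}(S,\hat J)[c+1]$ is a module, and $\RHom_{Z\otimes R}(S,Z\otimes R)[c+1]\cong\theta o\otimes k\cong o\otimes k$. Thus $W^+$ and $\hat W^+$ have level $c+1$. The fibres of $W^+$ are $o\otimes k\otimes R'$ and the tensor products of the fibres of $W$ with $R'/(\eta)\oplus R'$.

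Now start from the system $(k[s],X,\hat X,\phi)$ of level $1$ over $k$. Apply the construction first with $R'=k[x]$ and $\eta=\zeta=x$, and then with $R'=k[y,z]$, $\eta=z$ and $\zeta=y$. The result has the stated properties.
\end{proof}

We also need a bimodule over the algebra in which the mutation takes place. Let
\[\Sigma=\begin{pmatrix}k[\alpha,\beta]_{\rm even}&k[\alpha,\beta]_{\rm odd}\\k[\alpha,\beta]_{\rm odd}&k[\alpha,\beta]_{\rm even}\end{pmatrix}\]
be the preprojective algebra of the Kronecker quiver, with diagonal idempotents $e$ and $f$. The linear forms have degree $0$ in $e\Sigma f$ and degree $1$ in $f\Sigma e$. We regard $\alpha,\beta$ as elements of $e\Sigma f$, so that $e\Sigma f=\alpha\Sigma f+\beta\Sigma f$. The algebra $\Sigma$ is bimodule $2$-Calabi--Yau. It is free over the central subalgebra $k[x,y]$, where $x=\alpha^2$ and $y=\beta^2$ are scalar matrices.

\begin{Lem}\label{M}
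Let $G=k\langle r_1,r_2,r_3\rangle$. There is a $G$-$\Sigma$-bimodule $M$ of level $1$ which, as a right module, is projective with a summand $e\Sigma$. Its fibre $M_0$ is flat over $k[x]$ and satisfies $eM_0=\alpha M_0+\beta M_0$.
\end{Lem}
\begin{proof}
Take generators $m=me$ and $m'=m'f$, with relations
\[r_1m'=m\alpha,\qquad r_2m'=m\beta,\qquad r_3m'=m'y.\]
Using the left sides as leading terms, we see that this presentation is a projective bimodule resolution, and that $M\cong(G\otimes e\Sigma)\oplus f\Sigma$ as a right module. The fibre is
\[M_0=\Cok\bigl(\Sigma e\xrightarrow{(\alpha,\beta)}(\Sigma f)^2\bigr)\oplus\Cok\bigl(\Sigma f\xrightarrow{y}\Sigma f\bigr),\]
both maps being injective. It is a quotient of $(\Sigma f)^3$. As a $k[x,y]$-module, it is the sum of the ideal $(\alpha,\beta)$ of $k[\alpha,\beta]$ and of $k[\alpha,\beta]/(\beta^2)$. So it is torsion-free over $k[x]$.
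\end{proof}

\subsection{The counterexamples}

\begin{Thm}\label{counter}
Theorem \ref{introB} holds over every algebraically closed field which is not algebraic over its prime field.
\end{Thm}
\begin{proof}
Take $(C,W,\hat W)$ from Proposition \ref{system} and $M$ from Lemma \ref{M}. Put $n=5$ and
\begin{gather*}
J=Z\otimes\Sigma[z],\qquad C'=k[r]\otimes G\otimes C,\\
V=k[r]\otimes M\otimes_{k[x,y]}W,\qquad\hat V=k[r]\otimes M\otimes_{k[x,y]}\hat W,\qquad\Lambda=\begin{pmatrix}C'&V\\0&J\end{pmatrix}.
\end{gather*}
Then $C'$ is $5$-flat and $\theta_J=\theta\otimes\Sigma[z]$. The bimodule $\hat V$ is projective over $\hat Z\otimes\Sigma[z]$. As a complex of right $J$-modules, the cone $K_V$ of $V\to\hat V$ is $K\otimes\Xi$, where
\[\Xi=k[r]\otimes M\otimes_{k[x,y]}\Psi\]
has $e\Sigma[z]/(x,y)$ as a direct summand. The class of the monomial $\alpha\beta\in e\Sigma e$ in this summand is nonzero, and it is killed by $\alpha$ and $\beta$.

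\emph{Step 1: all $\theta_\Lambda^j$ are modules.}
Dualizing perfect complexes commutes with $\lt_{k[x,y]}$, and
\[M_0\lt_{k[x,y]}(L\otimes N\otimes k[y])=L\otimes(M_0\lt_{k[x]}N)\]
is a module by Lemma \ref{M}. So $V$ has level $1+3=4$. Its fibres are finite direct sums of modules of the form
\begin{equation}\label{form}
L\otimes N',\quad\text{where }L\in\LL\text{ and }N'\text{ is a }\Sigma[z]\text{-module with }eN'=\alpha N'+\beta N'.
\end{equation}
The functor $\theta_J\lt_J-$ preserves this form. By Proposition \ref{seed}(2), $K_V\lt_J-$ kills such modules, and $\hat V\lt_J-$ sends them to modules. Hence $V\lt_J-$ sends them to modules.

By Lemma \ref{ZRI} and Proposition \ref{seed}(3), $\theta_J^j$ and $\hat V\lt_J\theta_J^j$ are modules, and
\begin{equation}\label{KV}
K_V\lt_J\theta_J^j=(K\lt_Z\theta^j)\otimes\Xi
\end{equation}
has no cohomology below degree $-1$. So $V\lt_J\theta_J^j$ has no negative cohomology. Being a derived tensor product of modules, it is a module. Proposition \ref{glue}(2) now applies. We use its notation and put $\Pi=\bigoplus_j\theta_\Lambda^j$.

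\emph{Step 2: condition \eqref{gen} holds.}
Regard $e,\alpha,\beta\in\Sigma$ as elements of $J\subseteq\Lambda$. The left $J$-module $L_j(1-e)$ is filtered by $\theta_J^jf$ and modules of the form \eqref{form}. All of these satisfy $eY=\alpha Y+\beta Y$. This property passes to extensions and can be checked degree by degree. This proves \eqref{gen}. Define $I$ as in Proposition \ref{transfer}.

\emph{Step 3: $(1-e)I\neq0$.}
The kernel of $L_j\to\theta_J^j$ is filtered by modules of the form \eqref{form}. So $K_V\lt_JL_j\cong K_V\lt_J\theta_J^j$, and $\hat V\lt_JL_j$ is a module. Together with \eqref{seq}, this gives inclusions of right $J$-modules
\[H^{-1}(K_V\lt_J\theta_J^j)\subseteq V\otimes_JL_j\subseteq N_j\subseteq(1-e)\theta_\Lambda^j.\]
By \eqref{KV}, the first term is $H^{-1}(K\lt_Z\theta^j)\otimes\Xi$. By Proposition \ref{seed}(4), it contains a nonzero element of $I$ for some $j$. If $\kappa=0$, we can take $j=0$.

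\emph{Step 4: the position of $I$ for $\kappa=5$.}
Shift the grading of $V$ so that $V$ and $V\otimes_J\theta_J$ live in degrees $\geq d$. Since $H^{-1}K=0$, we have $V\subseteq\hat V$, so $V$ embeds in a projective right $\Sigma$-module. A projective $\Sigma$-module has no nonzero element $\xi=\xi e$ with $\xi\alpha=0$. Hence $I\cap\Lambda=0$.

By \eqref{seq}, the right $J$-module $\theta_\Lambda1_J$ has a finite filtration with factors
\[\theta_J,\quad U\otimes_{C'}V,\quad(V\otimes_JU)\otimes_{C'}V,\quad\theta_{C'}\otimes_{C'}V,\quad V\otimes_J\theta_J.\]
The right $C'$-modules $U$ and $\theta_{C'}$ are projective. So is $V\otimes_JU$, since $V\lt_J-$ sends all fibres to modules. Thus the first four factors embed in projective $\Sigma$-modules. A nonzero homogeneous element of $I\cap\theta_\Lambda$ must therefore have its leading term in $V\otimes_J\theta_J$, and so has degree at least $d$.

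\emph{Step 5: conclusion.}
Replace $\Lambda$ by $\Lambda\otimes k[z_1,\dots,z_{d-5}]$ and put $n=d$. This tensors each $\theta_\Lambda^j$ with the polynomial ring and lowers its degrees by $j(d-5)$. So Steps 1--3 remain valid. For $\kappa=5$, we still have $I\cap\Lambda=0$, and $I\cap\theta_\Lambda$ lives in non-negative degrees. Apply Proposition \ref{transfer}.

For $\kappa=0$, Step 3 gives a nonzero homogeneous element of $(1-e)I\cap\Lambda$. Choose $\ell>b$ larger than its degree. Then $T$ is not tilting, which proves (1).

For $\kappa=5$, choose $\ell>2b$. Then $I\cap\theta_\Lambda$ lives in total degrees $\geq\ell$, and so does $\theta_\Lambda^j$ for every $j\geq2$. Hence $I_{<\ell}=0$, and $T$ is a tilting module of projective dimension one. It is $d$-silting, so $\gl\End_A(T)\leq d$. By Step 3 and Lemma \ref{test}, $\End_A(T)$ is not $d$-representation infinite. This proves (2).
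\end{proof}

\end{document}
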